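\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\A{{\cal A}}
\def\tp{{\sf t}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title{The automorphisms of Dani's two-step nilpotent Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a simply connected 2-step nilpotent Lie group. Must $\Aut(G)$ have
a dense orbit on $G$? Dani \cite{D} showed that it need not. His example is
built from a 5-dimensional vector space $V$ and a 3-dimensional subspace $W$
of $\wedge^2 V$, and his main theorem describes the stabilizer $\A$ of $W$ in
$GL(V)$. The proof uses the structure theory of reductive groups and the
representation theory of $SL(3,\R)$. In this note we determine $\A$ from one
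identity,
$$w_i\wedge w_j\wedge v=v_{ij}\,\omega ,$$
and a count of dimensions; see Theorem~\ref{thm}. Here the elements
$v=(v_{ij})$ of $V$ are symmetric matrices, $w_1,w_2,w_3$ is a basis of $W$,
and $\omega$ spans $\wedge^5V$.

The statement needs a correction. Theorem~2.1 of \cite{D} (we refer throughout
to the arXiv version) asserts that $\A=ZH$, where $Z$ is the group of nonzero
scalars and $H\cong PSL(2,\R)$, and that $\A$ has no open orbit on $V$. The
second assertion is true, but the first is false as it stands: $ZH$ has index
two in $\A$. The equality becomes true when $H$ is replaced by the group
$SO(2,1)\cong PGL(2,\R)$ of which it is the identity component, and we prove it
in that form; see also Remark~\ref{rem}. The applications to dense orbits and
to Anosov automorphisms remain valid, and we deduce them in
\S\S\,\ref{dense} and~\ref{anosov}.

The same stabilizer is known in algebraic geometry. Over the complex numbers a
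general 3-dimensional space of alternating forms in five variables defines the
quintic del Pezzo threefold, whose automorphism group is $PGL(2,\mathbb C)$;
see Mukai and Umemura \cite{MU} for the action. The work closest to ours is
that of Piontkowski and Van de Ven \cite{PV}. They compute the group from the
projected Veronese surface swept out by the kernels of the forms, and a conic
attached to that surface. Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT}
develop the correspondence between such spaces and ternary symmetric bilinear
forms over a general base scheme, and also obtain the automorphism groups.

Two ideas used below belong to this literature: passing to the products of
elements of $W$, that is, to Pfaffians, and the dimension count, for which see
\cite[\S\,1]{PV}. The simplification comes from noticing that in Dani's model
the six products are just the six matrix entries. Every element of $\A$ is then
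given by an explicit formula, and the dimension count supplies the opposite
inclusion. Thus we need neither the geometry of the surface nor a normal form,
and there is no separate study of the kernel of the action on $W$, nor any
computation to show that $H$ preserves $W$. No result from the papers above is
assumed.

\section{Nilpotent groups and exterior squares}\label{Lie}

Let $V$ be a finite-dimensional real vector space, $W$ a subspace of
$\wedge^2V$, and $V'=(\wedge^2V)/W$. The group $GL(V)$ acts on the exterior
algebra of $V$ by algebra automorphisms, and we put
$$\A=\{x\in GL(V)\mid x(W)=W\}.$$

Make $V\oplus V'$ a Lie algebra by taking $V'$ to be central and
$[u,v]=u\wedge v+W$ for $u,v\in V$, and let $G$ be the simply connected group
with this Lie algebra. The derived algebra is $V'$, so $G/[G,G]$ is identified
with $V$. Each $\tau\in\Aut(G)$ therefore induces an element $\overline\tau$ of
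$GL(V)$. As $W$ is the kernel of the bracket $\wedge^2V\to V'$, we have
$\overline\tau\in\A$. Conversely each $x\in\A$ acts on $V\oplus V'$ as a Lie
automorphism, and so is of the form $\overline\tau$.

\begin{lemma}\label{count}
$\dim\A\geq(\dim V)^2-\dim W\cdot\dim V'$.
\end{lemma}

\noindent{\it Proof}: The Lie algebra of the closed subgroup $\A$ consists of
the endomorphisms of $V$ which, acting as derivations, map $W$ into itself. It
is thus the kernel of a linear map ${\rm End}(V)\to{\rm Hom}(W,V')$. \qed

\section{A stabilizer}\label{stab}

We now take the data of \cite[\S\,2]{D}. The space $V$ consists of the real
symmetric matrices
$$v=\begin{pmatrix}2a_1&a_2&a_3\\ a_2&2a_3&a_4\\ a_3&a_4&2a_5\end{pmatrix}
=a_1\sigma_1+\dots+a_5\sigma_5,$$
the second equality defining the basis $\sigma_1,\dots,\sigma_5$. We abbreviate
$\sigma_i\wedge\sigma_j$ to $\sigma_{ij}$, and similarly for longer products.
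The subspace $W$ has the basis
$$w_1=\sigma_{25}-\sigma_{34},\qquad w_2=\sigma_{24}-\sigma_{15},\qquad
w_3=\sigma_{14}-\sigma_{23}.$$
Let $E_{ij}$ be the $3\times3$ matrix units. The group $H$ is the connected
subgroup of $SL(3,\R)$ whose Lie algebra is spanned by $E_{11}-E_{33}$,
$E_{12}+E_{23}$ and $E_{21}+E_{32}$. Finally, $Z$ is the group of scalars in
$GL(V)$.

Put
$$J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
H^*=\{h\in SL(3,\R)\mid h^\tp Jh=J\}.$$
The three matrices defining $H$ form a basis of the matrices $\xi$ with $J\xi$
skew-symmetric, so $H$ is the identity component of $H^*\cong SO(2,1)$. Recall
that this Lorentz group has two components, according as the two halves of the
cone $\{u\in\R^3\mid 2u_1u_3>u_2^2\}$ are preserved or exchanged. Hence
$$H^*=H\sqcup\varepsilon H,\qquad\hbox{where }\
\varepsilon={\rm diag}(-1,1,-1).$$

Among the symmetric matrices, $V$ is the hyperplane $\trace(Jv)=0$. Therefore
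$H^*$ acts on $V$ by $v\mapsto hvh^\tp$. Only the identity acts as a scalar.
Indeed, $V$ contains $uu^\tp$ for every $u=(2,2t,t^2)^\tp$, $t\in\R$, so if $h$
acts as a scalar then all these $u$ are eigenvectors of $h$. Some three of them
share an eigenvalue and any three are independent, so $h$ is a scalar matrix,
and $\det h=1$ gives $h=I$. We may thus regard $H^*$ as a subgroup of $GL(V)$,
and $ZH^*\cong Z\times H^*$ is a Lie subgroup of dimension~4.

\begin{lemma}\label{id}
Let $\omega=-\sigma_{12345}$. For all $v=(v_{ij})\in V$ and $1\leq i,j\leq3$,
$$w_i\wedge w_j\wedge v=v_{ij}\,\omega.$$
\end{lemma}

\noindent{\it Proof}: Multiplying out, we get
$$(w_i\wedge w_j)_{i,j}=\begin{pmatrix}
-2\sigma_{2345}&\sigma_{1345}&-\sigma_{1245}\\
\sigma_{1345}&-2\sigma_{1245}&\sigma_{1235}\\
-\sigma_{1245}&\sigma_{1235}&-2\sigma_{1234}\end{pmatrix}.$$
The monomial which omits the index $k$ gives $(-1)^ka_k\,\omega$ when
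multiplied by $v$. Substituting these values yields the matrix of $v$, times
$\omega$. \qed

\begin{theorem}\label{thm}
$\A=ZH^*=ZH\sqcup\varepsilon ZH$. No orbit of $\A$ on $V$ is open.
\end{theorem}

\noindent{\it Proof}: Let $x\in\A$, and define $g\in GL(3,\R)$ by
$x^{-1}(w_i)=\sum_kg_{ik}w_k$. By Lemma~\ref{id}, for $v\in V$ we have
$x(v)_{ij}\,\omega=w_i\wedge w_j\wedge x(v)$. Applying $x^{-1}$ to both sides
and using the lemma again,
$$(\det x)^{-1}x(v)_{ij}\,\omega
=\sum_{k,l}g_{ik}g_{jl}\;w_k\wedge w_l\wedge v=(gvg^\tp)_{ij}\,\omega .$$
Thus $x(v)=(\det x)\,gvg^\tp$. Dividing $g$ by the real cube root of its
determinant, we obtain $h\in SL(3,\R)$ and $c\neq0$ with
$$x(v)=c\,hvh^\tp\qquad\hbox{for all }v\in V.$$
Since $x(v)\in V$, we have $\trace(h^\tp Jh\,v)=0$ for all $v\in V$. The
symmetric matrices orthogonal to $V$ for the trace form are the multiples of
$J$, so $h^\tp Jh=\lambda J$ with $\lambda\in\R$. Taking determinants gives
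$\lambda^3=1$. Hence $h\in H^*$, and we have shown that $\A\subset ZH^*$.

By Lemma~\ref{count}, $\dim\A\geq25-3\cdot7=4$. So $\A$ and $ZH^*$ have the
same Lie algebra, and $\A$ contains the connected group $H$. It plainly
contains $Z$. It also contains $\varepsilon$, which sends $\sigma_k$ to
$(-1)^{k+1}\sigma_k$ and hence $w_i$ to $(-1)^iw_i$. Therefore $\A=ZH^*$. The
cosets $ZH$ and $\varepsilon ZH$ are distinct because $Z\cap H^*$ is trivial
and $\varepsilon\notin H$. Finally, no orbit is open since
$\dim\A=4<5=\dim V$. \qed

\begin{remark}\label{rem}
{\rm The second coset is lost in \cite{D} in the last step of the proof, which
takes every automorphism of $PSL(2,\R)$ to be inner. Conjugation by
$\varepsilon$ is an outer automorphism of $H$. The constructions in
\cite[\S\S\,4, 5]{D} also appeal to the equality $\A=ZH$; we do not re-examine
them here.}
\end{remark}

\section{Dense orbits}\label{dense}

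From now on $G$ is the 12-dimensional group attached, as in \S\,\ref{Lie}, to
the pair $V,W$ of \S\,\ref{stab}. The following is \cite[Corollary~3.1]{D}.
It is deduced there using the local closedness of orbits of algebraic groups,
which we can replace by a quadratic invariant.

\begin{corollary}
No orbit of $\Aut(G)$ is dense in $G$.
\end{corollary}

\noindent{\it Proof}: The quadratic form $q(v)=\trace(JvJv)$ on $V$ is
invariant under $H^*$. By Theorem~\ref{thm} its sign is invariant under $\A$.
Both signs occur, since $q(\sigma_1\pm\sigma_5)=\pm8$. The inverse images in
$G$ of $\{q>0\}$ and $\{q<0\}$ are therefore disjoint nonempty open sets
invariant under $\Aut(G)$, and no orbit meets both. \qed

\section{Automorphisms of nilmanifolds}\label{anosov}

We finish by checking that \cite[Corollary~6.1]{D} is unaffected by the second
coset.

\begin{corollary}
Let $\tau\in\Aut(G)$. If $\det\overline\tau=1$ then $\overline\tau$ fixes a
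nonzero vector of $V$. If $\tau(\Gamma)=\Gamma$ for a lattice $\Gamma$ in $G$,
then the induced automorphism of $G/\Gamma$ is neither Anosov nor ergodic.
\end{corollary}

\noindent{\it Proof}: By Theorem~\ref{thm}, $\overline\tau(v)=c\,hvh^\tp$ with
$c\neq0$ and $h\in H^*$. As $J^{-1}=J$ we have $hJh^\tp=J$. On the space
$V\oplus\R J$ of all symmetric matrices $h$ acts with determinant
$(\det h)^4=1$, so $\det\overline\tau=c^5$. Taking determinants in
$h^\tp J(h-I)=-(h-I)^\tp J$ shows that $hu=u$ for some $u\neq0$ in $\R^3$. The
matrix $3uu^\tp-(u^\tp Ju)J$ lies in $V$ and is fixed by $h$. It is nonzero
because $uu^\tp$ has rank 1 and $J$ has rank 3. Hence $c$ is an eigenvalue of
$\overline\tau$, and the first assertion follows.

The image of a lattice $\Gamma$ in $G/[G,G]=V$ is a lattice $\Lambda$ (see
\cite[Chapter~II]{R}). If $\tau(\Gamma)=\Gamma$ then
$\overline\tau(\Lambda)=\Lambda$, so $\det\overline\tau=\pm1$ and $c=\pm1$. The
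derivative of $\tau$ thus has an eigenvalue of modulus~1, and the automorphism
is not Anosov. An automorphism of a torus having a root of unity as an
eigenvalue is not ergodic (see \cite[Chapter~1]{W}). Applying this to the
factor $V/\Lambda$ of $G/\Gamma$ completes the proof. \qed

\end{document}
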